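\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\F}{\mathcal{F}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\cotimes}{\mathbin{\hat{\otimes}}}
\newcommand*{\AYD}{\mathsf{A}}
\newcommand*{\hit}{\rightharpoonup}
\newcommand*{\hitby}{\leftharpoonup}
\newcommand*{\CH}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Baaj-Skandalis duality in cyclic homology]{A short proof of Baaj-Skandalis duality in cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55}

\begin{abstract}
We give a short proof of Voigt's theorem that crossed products identify the equivariant periodic cyclic homology of a bornological quantum group with that of its dual. The equivariant differential forms of a crossed product are shown to be isomorphic to those of a square-zero extension of the original algebra, and for a double crossed product this extension is contracted by a linear homotopy. The argument uses neither Takesaki-Takai duality nor stability. It also removes the assumption that the quantum group has a modular pair.
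\end{abstract}

\maketitle

\section{Introduction}

Baaj and Skandalis proved that passing to crossed products identifies the equivariant Kasparov theory of a quantum group with that of its dual \cite{BSKK}, \cite{BSUM}. The counterpart in cyclic homology is due to Voigt \cite[theorem 7.1]{Voigtduality}. For a bornological quantum group $H$ with a modular pair, he constructed a natural isomorphism
$$
J_H: HP^H_*(A,B) \rightarrow HP^{\hat H}_*(A \rtimes H, B \rtimes H)
$$
which respects composition products and the classes of equivariant homomorphisms. His proof uses the modular pair to turn anti-Yetter-Drinfeld modules into Yetter-Drinfeld modules, and then defines a duality map on equivariant forms. A long calculation expresses the composite of two duality maps in terms of the Takesaki-Takai isomorphism and a trace map, and the stability theorem shows that this composite is a homotopy equivalence.

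In this note we obtain the theorem by changing the target of the duality map, so that it becomes an isomorphism. For an $H$-algebra $A$, let $A^\flat$ be the space $A \cotimes H$ with the diagonal action and the degenerate product
$$
(a \otimes x) * (b \otimes y) = \epsilon(x)\, ab \otimes y .
$$
The proof has two steps. First, the $\hat H$-equivariant forms on $A \rtimes H$ are isomorphic to the $H$-equivariant forms on $A^\flat$. The isomorphism is a product of invertible elementary operators, and its compatibility with the cyclic structure comes down to two applications of the antipode axiom. Second, if $D$ is a crossed product by $\hat H$, then $\id \cotimes \epsilon: D^\flat \rightarrow D$ is an equivariant homotopy equivalence of algebras. The groups $HP^H_*$ are defined through double crossed products, so these two facts give the theorem. Apart from its definition, the only property of $HP^H_*$ we use is homotopy invariance.

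No modular pair is required. Our isomorphism twists the actions of $H$ and $\hat H$ by fixed bijections, and such a twist does not change which maps are equivariant. This enlarges the scope of the theorem, since a modular pair in the sense of \cite{Voigtduality} provides a group-like square root of the modular element. Sweedler's four-dimensional Hopf algebra has no such root: its group-like elements form a group of order two, generated by the modular element. When a modular pair exists, we do not compare our map $J_H$ with the one in \cite{Voigtduality}.

Both steps have precursors. Getzler and Jones \cite{GJ} for groups, and Akbarpour and Khalkhali \cite{AK} for Hopf algebras, describe the ordinary cyclic module of a crossed product by a change of variables similar to ours. Formulas of this kind also underlie Voigt's duality map. Closest in spirit is the work of Shapiro \cite[sections 3 and 4]{Shapiro}, who compares the cyclic cohomology of a module algebra with that of its crossed product. He uses an isomorphism of precocyclic objects attached to an adjoint pair, and he notes the degenerate product defined by an augmentation. Our first step is a concrete instance of that principle. His results concern a derived theory for unital algebras with stable coefficients, and we do not use them. Our second step is an elementary case of the invariance of periodic cyclic homology under nilpotent extensions \cite{Goodwillie}, \cite{CQ}.

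The paper is organised as follows. Sections \ref{secqg} and \ref{secech} fix notation for quantum groups and for equivariant cyclic homology. The first step is carried out in section \ref{secmap}. Section \ref{secbs} contains the second step and the duality theorem.

All vector spaces are complete convex bornological spaces over $\CH$, all linear maps are bounded, and $\cotimes$ denotes the completed tensor product.

\section{Bornological quantum groups} \label{secqg}

Let $H$ be a bornological quantum group \cite{Voigtbqg}. Thus $H$ is an essential algebra with the approximation property, it has a comultiplication $\Delta: H \rightarrow M(H \cotimes H)$ whose Galois maps are automorphisms of $H \cotimes H$, and it has a faithful functional $\phi$ with $(\id \cotimes \phi)\Delta(x) = \phi(x)1$. By an $H$-module we always mean a left module $U$ which is essential, that is, $H \cotimes_H U \cong U$.

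We use Sweedler notation for coproducts and coactions, as in \cite{Voigtechq}, \cite{Voigtduality}. Formulas denote bounded linear maps. In computations the legs are covered in the usual way \cite{vDtools}, by letting an arbitrary element of $H$ act from the left on each tensor factor.

We need the following facts from \cite{Voigtbqg}, see also \cite[sections 2--4]{Voigtechq}.
\begin{enumerate}
\item[a)] There are a counit $\epsilon$ and an invertible antipode $S$ obeying the Hopf algebra axioms. There is an invertible group-like element $\delta \in M(H)$, the modular element, such that $\phi(x_{(1)})x_{(2)} = \phi(x)\delta$.
\item[b)] The formulas $\F_l(x)(r) = \phi(rx)$ and $\F_r(x)(r) = \phi(xr)$ define isomorphisms from $H$ onto one and the same space $\hat H$ of functionals. This space is a bornological quantum group with
$$
(fg)(r) = f(r_{(1)})g(r_{(2)}), \quad f_{(1)}(r)f_{(2)}(t) = f(rt), \quad S(f)(r) = f(S(r)),
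$$
and evaluation identifies its dual with $H$.
\item[c)] An $\hat H$-module $V$ is the same as a right $H$-comodule, via $f \cdot v = f(v_{(1)})v_{(0)}$, and this correspondence respects tensor products. The coaction is given by a right $H$-linear automorphism $v \otimes x \mapsto v_{(0)} \otimes v_{(1)}x$ of $V \cotimes H$.
\end{enumerate}

Let $V$ be a comodule and $U$ an $H$-module. Applying $- \cotimes_H U$ to the automorphism in c) gives a natural automorphism
\begin{equation} \label{defR}
R: V \cotimes U \rightarrow V \cotimes U, \qquad R(v \otimes u) = v_{(0)} \otimes v_{(1)} \cdot u .
\end{equation}
On a longer tensor product, $R_{ij}$ denotes this operator with the comodule in position $i$ and the module in position $j$.

We write $(t \hit f)(r) = f(rt)$ and $(f \hitby t)(r) = f(tr)$ for $t \in M(H)$ and $f \in \hat H$. The bijection $\nu = \F_r^{-1}\F_l$ of $H$ satisfies $\phi(rt) = \phi(\nu(t)r)$. Hence
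\begin{equation} \label{fourier1}
t \hit \F_l(x) = \F_l(tx), \quad t \hit \F_r(x) = \F_r(\nu(t)x), \quad \F_r(x) \hitby t = \F_r(xt)
\end{equation}
for $t, x \in H$. The last identity also holds for multipliers $t$, so $g \mapsto g \hitby \delta^{-1}$ is a bijection of $\hat H$. The next formulas are standard, compare \cite{vDadvances}.

\begin{lemma} \label{fourier2}
For $x \in H$ and $g \in \hat H$ we have
\begin{align*}
g\, \F_l(x) &= g(S^{-1}(x_{(1)}))\, \F_l(x_{(2)}), \\
g\, \F_r(x) &= g(S(x_{(1)}))\, \F_r(x_{(2)}), \\
\F_r(x)\, S(g) &= g(\delta^{-1}x_{(2)})\, \F_r(x_{(1)}).
\end{align*}
\end{lemma}

\begin{proof}
For $r \in H$, left invariance of $\phi$ and the definition of $\delta$ give
\begin{align*}
S^{-1}(x_{(1)})\phi(rx_{(2)}) &= r_{(1)}x_{(2)}S^{-1}(x_{(1)})\phi(r_{(2)}x_{(3)}) = r_{(1)}\phi(r_{(2)}x), \\
S(x_{(1)})\phi(x_{(2)}r) &= S(x_{(1)})x_{(2)}r_{(1)}\phi(x_{(3)}r_{(2)}) = r_{(1)}\phi(xr_{(2)}), \\
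\phi(x_{(1)}r)\delta^{-1}x_{(2)} &= \phi(x_{(1)}r_{(1)})S(x_{(2)}r_{(2)})x_{(3)} = \phi(xr_{(1)})S(r_{(2)}).
\end{align*}
Now apply $g$.
\end{proof}

An $H$-algebra is an $H$-module $A$ with an associative $H$-linear product, not necessarily unital. The crossed product $A \rtimes H$ is the space $A \cotimes H$ with
$$
(a \rtimes x)(b \rtimes y) = a(x_{(1)} \cdot b) \rtimes x_{(2)}y .
$$
It is an $\hat H$-algebra for the dual action, whose coaction is $a \rtimes x \mapsto (a \rtimes x_{(1)}) \otimes x_{(2)}$.

\section{Equivariant periodic cyclic homology} \label{secech}

We recall the definitions from \cite{Voigtechq}, in the form used in \cite{Voigtduality}. For an $H$-module $V$, both $H$ and $\hat H$ act on $H \cotimes V$ by
\begin{equation} \label{ayd}
t \cdot (x \otimes v) = t_{(3)}xS(t_{(1)}) \otimes t_{(2)} \cdot v, \qquad g \cdot (x \otimes v) = g(x_{(2)})\, x_{(1)} \otimes v .
\end{equation}
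This makes $H \cotimes V$ an anti-Yetter-Drinfeld module. All we need to know about such modules is that their morphisms are the linear maps commuting with both actions. Spaces of morphisms are denoted by $\Hom_{\AYD(H)}$.

Let $A$ be an $H$-algebra. Its noncommutative differential forms are $\Omega^0(A) = A$ and $\Omega^n(A) = A^{\cotimes (n+1)} \oplus A^{\cotimes n}$ for $n > 0$, the two summands corresponding to $a^0 da^1 \cdots da^n$ and $da^1 \cdots da^n$. On $\Omega^n_H(A) = H \cotimes \Omega^n(A)$ one has the operators $d(x \otimes \omega) = x \otimes d\omega$ and
$$
b_H(x \otimes \omega\, da) = (-1)^{|\omega|}\bigl(x \otimes \omega a - x_{(2)} \otimes (S^{-1}(x_{(1)}) \cdot a)\omega\bigr).
$$
The equivariant $X$-complex $X_H(A)$ has even part $\Omega^0_H(A)$, odd part $\Omega^1_H(A)/b_H\Omega^2_H(A)$, and boundary maps induced by $d$ and $b_H$.

The periodic tensor algebra $\T A$ is the inverse system of the $H$-algebras
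$$
\T_k A = A \oplus \Omega^2(A) \oplus \cdots \oplus \Omega^{2k}(A),
$$
with the truncated Fedosov product $\omega \circ \eta = \omega\eta - d\omega\, d\eta$ and the obvious projections. We form $X_H(\T A)$ levelwise, and take morphisms of inverse systems in the pro-category. An equivariant homomorphism $f$ induces a chain map $f_* = X_H(\T f)$. With the abbreviation $\tilde A = A \rtimes H \rtimes \hat H$, one defines
$$
HP^H_*(A,B) = H_*\bigl(\Hom_{\AYD(H)}(X_H(\T \tilde A), X_H(\T \tilde B))\bigr).
$$
The differential is the graded commutator with the boundary maps. It squares to zero, although the boundary maps themselves need not. The product is composition, and the class $[f]$ of an equivariant homomorphism $f: A \rightarrow B$ is represented by $\tilde f_*$, where $\tilde f = f \rtimes H \rtimes \hat H$.

We use homotopy invariance at the chain level, which is how it is established in \cite[section 8]{Voigtechq}, following \cite[section 10]{Voigtepch}. It is a consequence of the Cartan homotopy formula and the quasifreeness of periodic tensor algebras.

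\begin{theorem}[Homotopy invariance] \label{homotopy}
Let $E$ and $E'$ be $H$-algebras, and let $h: E \rightarrow E' \cotimes C^\infty[0,1]$ be an equivariant homomorphism, with $H$ acting trivially on $C^\infty[0,1]$. If $h_0$ and $h_1$ are its values at the endpoints, then $(h_1)_* - (h_0)_*$ is a boundary in $\Hom_{\AYD(H)}(X_H(\T E), X_H(\T E'))$.
\end{theorem}

Next we observe that $X_H(\T A)$ is built from just two operators. For $n \geq 1$ put $C^n_H(A) = H \cotimes A^{\cotimes n}$, with the actions (\ref{ayd}). Define the rotation $\rho$ of $C^n_H(A)$ and the multiplication $m: C^{n+1}_H(A) \rightarrow C^n_H(A)$ by
$$
\rho(x \otimes a \otimes \eta) = x_{(2)} \otimes \eta \otimes x_{(1)} \cdot a, \qquad m(x \otimes a \otimes b \otimes \eta) = x \otimes ab \otimes \eta,
$$
where $a, b \in A$ and $\eta \in A^{\cotimes (n-1)}$. The rotation is invertible, and for $1 \leq l \leq n$ we have
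\begin{equation} \label{rotinverse}
\rho^{-l}(x \otimes \eta \otimes \omega) = x_{(2)} \otimes S^{-1}(x_{(1)}) \cdot \omega \otimes \eta, \qquad \omega \in A^{\cotimes l},\ \eta \in A^{\cotimes (n-l)} .
\end{equation}

\begin{lemma} \label{reduction}
Let $A$ be an $H$-algebra and $B$ an $\hat H$-algebra. A family of linear isomorphisms $C^n_{\hat H}(B) \rightarrow C^n_H(A)$, $n \geq 1$, which commutes with $\rho$ and $m$ induces a levelwise isomorphism $X_{\hat H}(\T B) \rightarrow X_H(\T A)$ commuting with the boundary maps.
\end{lemma}

\begin{proof}
The algebra $Q = \T_k A$ is a finite direct sum of positive tensor powers of $A$. So $\Omega^j_H(Q)$ is a finite direct sum of spaces $C^n_H(A)$, and the structure maps of the inverse system are projections onto summands.

The operators $d$ and $b_H$ on $\Omega_H(Q)$ are assembled from maps of three types. The first are identity maps between summands. The second multiply two adjacent factors $Q$. By the Leibniz rule, they are integral linear combinations of composites of identity maps and maps $\rho^{-i}m\rho^i$, the latter multiplying two adjacent factors $A$. The third move the last factor $Q$ to the front as in the definition of $b_H$. On each summand they are given by (\ref{rotinverse}).

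Thus $d$ and $b_H$ are matrices of polynomials in $\rho^{\pm 1}$ and $m$. Neither these matrices nor the indexing of the summands depend on $H$ or $A$. Applying the given isomorphisms to each summand therefore intertwines $d$, the Hochschild boundaries and the projections, and the claim follows.
\end{proof}

\section{The duality map} \label{secmap}

Let $A$ be an $H$-algebra. We define an $H$-algebra $A^\flat = A \cotimes H$ by
$$
t \cdot (a \otimes x) = t_{(1)} \cdot a \otimes t_{(2)}x, \qquad (a \otimes x) * (b \otimes y) = \epsilon(x)\, ab \otimes y .
$$
The algebras $A^\flat$ and $A \rtimes H$ have the same underlying space, which we call $W$. It carries the action of $A^\flat$ and the coaction of $A \rtimes H$. For $v, w \in W$ the definitions give
\begin{align}
(t \cdot w)_{(0)} \otimes (t \cdot w)_{(1)} &= t_{(1)} \cdot w_{(0)} \otimes t_{(2)}w_{(1)}, \label{hopf} \\
vw &= v_{(0)} * (v_{(1)} \cdot w), \label{products}
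\end{align}
where $vw$ is the product in $A \rtimes H$. Tensor powers of $W$ are given the diagonal action and the diagonal coaction, and $W^{\cotimes 0} = \CH$ is given the trivial ones.

Consider the automorphism $G = R_{n-1,n} \cdots R_{23}R_{12}$ of $W^{\cotimes n}$, which is the identity for $n \leq 1$. Induction using (\ref{hopf}) shows that
$$
G(w^1 \otimes \cdots \otimes w^n) = w^1_{(0)} \otimes w^1_{(1)} \cdot w^2_{(0)} \otimes \cdots \otimes (w^1_{(n-1)}w^2_{(n-2)} \cdots w^{n-1}_{(1)}) \cdot w^n .
$$
In particular, for $\omega \in W^{\cotimes p}$ and $\eta \in W^{\cotimes q}$ we have
\begin{equation} \label{split}
G(\omega \otimes \eta) = G(\omega_{(0)}) \otimes \omega_{(1)} \cdot G(\eta).
\end{equation}
Moreover, if $p \geq 1$, coacting on the last factor of $G(\omega)$ alone yields $G(\omega_{(0)}) \otimes \omega_{(1)}$.

Now place a copy of $H$ in position $0$, as a module under left multiplication and a comodule under $\Delta$. The duality map is
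$$
\Phi = R_{n0}\, S_0\, R_{n-1,n} \cdots R_{12}R_{01}\, (\F_r^{-1})_0 : C^n_{\hat H}(A \rtimes H) \rightarrow C^n_H(A^\flat),
$$
where $S$ and $\F_r^{-1}$ act in position $0$. Every factor is invertible and natural in $A$, so $\Phi$ is a natural isomorphism. As in (\ref{split}), the operator $R_{n-1,n} \cdots R_{01}$ sends $x \otimes \omega$ to $x_{(1)} \otimes x_{(2)} \cdot G(\omega)$. Coacting on the last factor produces the leg $x_{(3)}\omega_{(1)}$, and therefore
\begin{equation} \label{phi}
\Phi(\F_r(x) \otimes \omega) = x_{(3)}\omega_{(1)}S(x_{(1)}) \otimes x_{(2)} \cdot G(\omega_{(0)}).
\end{equation}
For instance, let $H$ be the group algebra of a discrete group, and let $x, g_1, \dots, g_n$ be group elements. Writing $x_i = xg_1 \cdots g_i$, we get
$$
\Phi\Bigl(\F_r(x) \otimes \bigotimes_{i=1}^n (a^i \rtimes g_i)\Bigr) = x_n x_0^{-1} \otimes \bigotimes_{i=1}^n (x_{i-1} \cdot a^i \otimes x_i).
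$$

\begin{prop} \label{key}
The maps $\Phi$ commute with $\rho$ and $m$. For $t \in H$, $g \in \hat H$ and $c \in C^n_{\hat H}(A \rtimes H)$ they satisfy
\begin{equation} \label{twist}
\Phi(t \cdot c) = \nu(t) \cdot \Phi(c), \qquad \Phi(g \cdot c) = (g \hitby \delta^{-1}) \cdot \Phi(c).
\end{equation}
\end{prop}

\begin{proof}
Interchanging $H$ and $\hat H$ in the definitions of section \ref{secech}, we see that the actions and the rotation on $C^n_{\hat H}(A \rtimes H)$ are
\begin{align*}
t \cdot (f \otimes \omega) &= (t \hit f) \otimes \omega, \\
g \cdot (f \otimes \omega) &= g_{(3)}fS(g_{(1)}) \otimes g_{(2)} \cdot \omega, \\
\rho(f \otimes v \otimes \eta) &= f_{(2)} \otimes \eta \otimes f_{(1)} \cdot v = (f \hitby v_{(1)}) \otimes \eta \otimes v_{(0)} .
\end{align*}

\emph{The actions.} Let $c = \F_r(x) \otimes \omega$. By (\ref{fourier1}), acting with $t$ on $c$ replaces $x$ by $\nu(t)x$. In (\ref{phi}) this substitution amounts to acting with $\nu(t)$ as in (\ref{ayd}), which proves the first identity. Next, lemma \ref{fourier2} gives
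\begin{align*}
g \cdot c &= g_{(1)}(\delta^{-1}x_{(3)})\, g_{(2)}(\omega_{(1)})\, g_{(3)}(S(x_{(1)}))\, \F_r(x_{(2)}) \otimes \omega_{(0)} \\
&= g(\delta^{-1}x_{(3)}\omega_{(1)}S(x_{(1)}))\, \F_r(x_{(2)}) \otimes \omega_{(0)},
\end{align*}
so that
$$
\Phi(g \cdot c) = g(\delta^{-1}x_{(5)}\omega_{(2)}S(x_{(1)}))\; x_{(4)}\omega_{(1)}S(x_{(2)}) \otimes x_{(3)} \cdot G(\omega_{(0)}).
$$
This is (\ref{phi}) with its first factor $y$ replaced by $g(\delta^{-1}y_{(2)})y_{(1)}$, which proves the second identity.

\emph{The rotation.} Let $c = \F_r(x) \otimes v \otimes \eta$ with $v \in W$ and $\eta \in W^{\cotimes (n-1)}$. The case $n = 1$ is included, with $\eta \in \CH$. By (\ref{fourier1}) we have $\rho(c) = \F_r(xv_{(1)}) \otimes \eta \otimes v_{(0)}$. Formulas (\ref{split}) and (\ref{phi}) yield
\begin{align*}
\Phi(\F_r(x) \otimes v \otimes \eta) &= x_{(4)}v_{(2)}\eta_{(1)}S(x_{(1)}) \otimes x_{(2)} \cdot v_{(0)} \otimes x_{(3)}v_{(1)} \cdot G(\eta_{(0)}), \\
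\Phi(\F_r(x) \otimes \eta \otimes v) &= x_{(4)}\eta_{(2)}v_{(1)}S(x_{(1)}) \otimes x_{(2)} \cdot G(\eta_{(0)}) \otimes x_{(3)}\eta_{(1)} \cdot v_{(0)} .
\end{align*}
We apply $\rho$ to the first line, and substitute $xv_{(1)} \otimes v_{(0)}$ for $x \otimes v$ in the second:
\begin{align*}
\rho\Phi(c) &= x_{(6)}v_{(3)}\eta_{(2)}S(x_{(1)}) \otimes x_{(4)}v_{(1)} \cdot G(\eta_{(0)}) \otimes x_{(5)}v_{(2)}\eta_{(1)}\underline{S(x_{(2)})x_{(3)}} \cdot v_{(0)}, \\
\Phi\rho(c) &= x_{(4)}v_{(5)}\eta_{(2)}\underline{v_{(1)}S(v_{(2)})}S(x_{(1)}) \otimes x_{(2)}v_{(3)} \cdot G(\eta_{(0)}) \otimes x_{(3)}v_{(4)}\eta_{(1)} \cdot v_{(0)} .
\end{align*}
The underlined terms cancel by the antipode axiom, and both expressions become
$$
x_{(4)}v_{(3)}\eta_{(2)}S(x_{(1)}) \otimes x_{(2)}v_{(1)} \cdot G(\eta_{(0)}) \otimes x_{(3)}v_{(2)}\eta_{(1)} \cdot v_{(0)} .
$$

\emph{The multiplication.} Let $\mu$ and $\mu^\flat$ be the products of $A \rtimes H$ and $A^\flat$. Then $\mu$ is colinear, $\mu^\flat$ is $H$-linear, and $\mu = \mu^\flat G$ by (\ref{products}). For $\omega \in W^{\cotimes 2}$, two applications of (\ref{split}) give
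$$
G(\mu(\omega) \otimes \eta) = \mu(\omega_{(0)}) \otimes \omega_{(1)} \cdot G(\eta) = (\mu^\flat \cotimes \id)G(\omega \otimes \eta).
$$
Insert this into (\ref{phi}). Since $\mu$ commutes with the coaction and $\mu^\flat$ with the action, we obtain $\Phi m = m\Phi$.
\end{proof}

By lemma \ref{reduction}, the maps $\Phi$ induce isomorphisms
$$
\Phi_A: X_{\hat H}(\T(A \rtimes H)) \rightarrow X_H(\T A^\flat)
$$
which commute with the boundary maps. The actions, and the maps induced by homomorphisms, preserve the summands in the proof of that lemma. Hence $\Phi_A$ satisfies (\ref{twist}) and is natural in $A$.

\begin{theorem} \label{conjugation}
For all $H$-algebras $A$ and $B$, the map $\xi \mapsto \Phi_B^{-1}\xi\Phi_A$ is an isomorphism of complexes
\begin{multline*}
\Hom_{\AYD(H)}\bigl(X_H(\T A^\flat), X_H(\T B^\flat)\bigr) \\
\cong \Hom_{\AYD(\hat H)}\bigl(X_{\hat H}(\T(A \rtimes H)), X_{\hat H}(\T(B \rtimes H))\bigr).
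\end{multline*}
It sends $(f^\flat)_*$ to $(f \rtimes H)_*$ for every equivariant homomorphism $f: A \rightarrow B$, where $f^\flat = f \cotimes \id$.
\end{theorem}

\begin{proof}
On both sides, morphisms are the maps commuting with $H$ and $\hat H$. The twists in (\ref{twist}) are bijections of $H$ and $\hat H$, and they are the same for $A$ and $B$. So $\xi$ commutes with both actions if and only if $\Phi_B^{-1}\xi\Phi_A$ does. The differentials correspond because $\Phi_A$ and $\Phi_B$ commute with the boundary maps. The last assertion is the naturality of $\Phi$.
\end{proof}

\section{Baaj-Skandalis duality} \label{secbs}

For any $H$-algebra $D$, the map $\pi = \id \cotimes \epsilon: D^\flat \rightarrow D$ is a natural equivariant homomorphism. It remains to invert it up to homotopy for the algebras that occur in the definition of $HP^H_*$.

\begin{prop} \label{contraction}
Let $C$ be an $\hat H$-algebra and let $D = C \rtimes \hat H$. There is an equivariant homomorphism $s: D \rightarrow D^\flat$ such that $\pi s = \id$ and $s\pi$ is equivariantly smoothly homotopic to the identity.
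\end{prop}

\begin{proof}
Choose $u \in H$ with $\epsilon(u) = 1$, and define
$$
s_0: \hat H \rightarrow \hat H \cotimes H, \qquad s_0(\F_l(x)) = \F_l(x_{(1)}) \otimes x_{(2)}u .
$$
Then $(\id \cotimes \epsilon)s_0 = \id$. By (\ref{fourier1}), the map $s_0$ is $H$-linear for the action $\hit$ on $\hat H$ and the diagonal action on $\hat H \cotimes H$. By lemma \ref{fourier2} we have
$$
s_0(g\,\F_l(x)) = g(S^{-1}(x_{(1)}))\, \F_l(x_{(2)}) \otimes x_{(3)}u = (g \otimes 1)\, s_0(\F_l(x)).
$$
Put $s = \id_C \cotimes s_0$. The dual action on $D$ is $t \cdot (c \rtimes f) = c \rtimes (t \hit f)$, so $s$ is $H$-linear, and $\pi s = \id$. Let $D$ act on $D^\flat = D \cotimes H$ by left multiplication in the first factor. Since $(c \rtimes g)(c' \rtimes f) = c(g_{(1)} \cdot c') \rtimes g_{(2)}f$, the last display shows that $s$ is left $D$-linear.

The product of $D^\flat$ is $e * e' = \pi(e)e'$. Therefore
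$$
s(a) * s(b) = a\, s(b) = s(ab)
$$
for $a, b \in D$, so $s$ is a homomorphism. For $\lambda \in [0,1]$, the map $h_\lambda = (1-\lambda)s\pi + \lambda \id$ is $H$-linear and left $D$-linear, and it satisfies $\pi h_\lambda = \pi$. Hence
$$
h_\lambda(e) * h_\lambda(e') = \pi(e)h_\lambda(e') = h_\lambda(e * e').
$$
These maps depend affinely on $\lambda$, so they form the required equivariant homomorphism $D^\flat \rightarrow D^\flat \cotimes C^\infty[0,1]$.
\end{proof}

\begin{theorem} \label{main}
Let $H$ be any bornological quantum group. For all $H$-algebras $A$ and $B$ there is a natural isomorphism
$$
J_H: HP^H_*(A,B) \rightarrow HP^{\hat H}_*(A \rtimes H, B \rtimes H).
$$
It satisfies $J_H(y \circ x) = J_H(y) \circ J_H(x)$ for composable classes $x$ and $y$, and $J_H([f]) = [f \rtimes H]$ for every equivariant homomorphism $f: A \rightarrow B$.
\end{theorem}

\begin{proof}
Proposition \ref{contraction} applies to $\tilde A = (A \rtimes H) \rtimes \hat H$ and to $\tilde B$. By theorem \ref{homotopy}, the maps $\pi_*$ and $s_*$ are mutually inverse homotopy equivalences between $X_H(\T \tilde A^\flat)$ and $X_H(\T \tilde A)$, and likewise for $B$. So $\xi \mapsto s_*\xi\pi_*$ induces an isomorphism
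$$
HP^H_*(A,B) \cong H_*\bigl(\Hom_{\AYD(H)}(X_H(\T \tilde A^\flat), X_H(\T \tilde B^\flat))\bigr).
$$
Theorem \ref{conjugation} identifies the right hand side with
$$
H_*\bigl(\Hom_{\AYD(\hat H)}(X_{\hat H}(\T(\tilde A \rtimes H)), X_{\hat H}(\T(\tilde B \rtimes H)))\bigr).
$$
This is $HP^{\hat H}_*(A \rtimes H, B \rtimes H)$ by definition, because $\tilde A \rtimes H = (A \rtimes H) \rtimes \hat H \rtimes H$ is the double crossed product of the $\hat H$-algebra $A \rtimes H$, and similarly for $B$. We have thus obtained an isomorphism
$$
J_H([\xi]) = [\Phi_{\tilde B}^{-1}\, s_*\, \xi\, \pi_*\, \Phi_{\tilde A}].
$$
It is multiplicative since $\pi_* s_* = \id$. For an equivariant homomorphism $f$, the map $s_*\tilde f_*\pi_* = s_*\pi_*(\tilde f^\flat)_*$ is homotopic to $(\tilde f^\flat)_*$. Theorem \ref{conjugation} sends the latter to $(\tilde f \rtimes H)_*$, which represents $[f \rtimes H]$. Finally, homomorphisms act on $HP^H_*$ by composition with their classes, so these two properties imply that $J_H$ is natural in both variables.
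\end{proof}

\end{document}
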